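# Sharp Tests for the Judge Leniency Design at Any Caseload and Instrument Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known sharp testable implications of the judge leniency design restrict each judge's distribution of treatment and outcome. These distributions cannot be compared reliably when caseloads are small or judges are similar. We determine what can still be tested. For discrete outcomes, we construct one test, valid in finite samples, that is consistent against a given population of judges whenever any valid test is, at every caseload and instrument strength. With $J$ judges, the testable implications grow in steps, at caseloads $2,4,6,\dots$ and concentration parameters $J^{1/2},J^{3/4},J^{5/6},\dots$. Between the first two steps, the sharp implication is that a between-judge covariance matrix is completely positive. For a binary outcome this amounts to six inequalities, while in general it is NP-hard to check. We also give sharpness results for continuous outcomes.

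## 1 Introduction

We characterize the violations of the judge leniency design that a statistical test can detect, and we construct a single test that detects them. The design uses a randomly assigned judge as an instrument for the judge's decision. Its causal interpretation rests on random assignment, exclusion, and the monotonicity condition of Imbens and Angrist (1994).

Coulibaly, Hsu, Mourifié, and Wan (2024, CHMW hereafter) derive the sharp testable implications of these assumptions, building on Heckman and Vytlacil (2005), Kitagawa (2015), and Mourifié and Wan (2017). Their result says what could be refuted if each judge's distribution of treatment and outcome were known. Often, however, the differences between judges are no larger than the sampling error in one judge's caseload. Estimation remains possible, because many judges can be pooled (Mikusheva and Sun, 2022; Jochmans, 2023; Yap, 2024). To our knowledge, it has been open which implications survive this pooling and whether one test can use all of them.

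We answer both questions. First, we show that the testable implications are restrictions on the moments of the population of judges. How many moments are available depends on the caseload $m$ and the first-stage concentration parameter $\mu^2$:

| Data regime, as $J\to\infty$ | What can be tested |
|---|---|
| $m=1$, or $\mu^2\ll J^{1/2}$ | Nothing |
| $m\ge2$ and $\mu^2\gg J^{1/2}$ | Complete positivity of a covariance matrix |
| $m\ge2k$ and $\mu^2\gg J^{1-1/(2k)}$ | Restrictions of order $2k$, strictly stronger for each $k$ |
| $m\to\infty$ and $\mu^2\ge J^{1-o(1)}$ | All the implications of CHMW |

Second, we give a test that controls size for every $J$ and $m$. For a population of judges of any fixed shape, it is consistent whenever some valid test is, even one tailored to the true alternative. With bounded caseloads or polynomially weak instruments, the same holds against every sequence of populations whose cell probabilities stay away from zero, including local alternatives.

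Several tests of the design are available. Frandsen, Lefgren, and Leslie (2023) test an implication for mean outcomes. CHMW give an asymptotic test that requires consistent propensity scores, and a finite sample test that compares judges in pairs. Hounyo (2026) shows that the former can over-reject when judges are hard to rank. That paper also bounds the power of valid tests in two-judge designs and proposes a pooled test, shown to be valid when caseloads diverge. Bhuller et al. (2020) and Goldsmith-Pinkham, Hull, and Kolesár (2025) use checks based on between-judge covariances. None of these papers characterizes the detectable violations when judges are many and individually noisy.

We borrow several tools. Bounding the distance between mixtures by their moments is standard (Cai and Low, 2011; Wu and Yang, 2020), as is estimating a population of probabilities through its moments (Tian, Kong, and Valiant, 2017). Holland and Rosenbaum (1986) derive covariance inequalities for monotone latent variable models, and our higher-order inequalities are localizing conditions in the sense of Lasserre (2011). The role of four cases in Section 2.2 parallels a theorem of Vandermeulen and Scott (2019), by which four draws per group determine a mixture with linearly independent components.

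Section 2 gives the model and the testable implications, Section 3 the tests, and Section 4 the results for continuous outcomes. Section 5 concludes. The proofs are in the appendix.

## 2 Model and Sharp Testable Implications

Each of $J$ judges hears $m$ cases, and $n=Jm$. For each case we observe a predetermined covariate $X$, an outcome $Y$, and a treatment $D\in\{0,1\}$. Until Section 4, $X$ and $Y$ take finitely many values, and either may be constant. Given the judges, cases are independent, and those of one judge are identically distributed.

**Assumption 2.1 (Judge leniency design).** There is a random vector $(X,Y_0,Y_1,D_1,\dots,D_J)$ with two properties.

(i) *Random assignment and exclusion.* A case of judge $j$ is distributed as $(X,Y_{D_j},D_j)$.

(ii) *Monotonicity.* For all $i$ and $j$, either $D_i\le D_j$ almost surely or $D_j\le D_i$ almost surely.

A *cell* is a value $a=(x,y,d)$, and $N$ is the number of cells. Let $W\in\mathbb R^N$ be the indicator vector of a case's cell, multiplied by $2D-1$. The *type* $\theta_j$ of judge $j$ is the expectation of $W$ for that judge. It lists the judge's cell probabilities, with a minus sign on the untreated cells. Let $\Theta$ be the set of all possible types, and define
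$$
V=\Big\{v:\sum_y v(x,y,1)=\sum_y v(x,y,0)\text{ for all }x\Big\},\qquad K=\{v\in V:v\ge0\}.
$$
Two vectors are *comparable* if their difference is in $K\cup(-K)$. A *chain* is a set of pairwise comparable vectors, and a *chain law* is a probability distribution whose support is a chain.

The following lemma is the sharpness result of CHMW, written for individual judges as in Hounyo (2026).

**Lemma 2.1.** *The types $\theta_1,\dots,\theta_J$ are compatible with Assumption 2.1 if and only if they form a chain.*

We study power along sequences of the following form. All norms of vectors and tensors are Euclidean.

**Assumption 2.2 (Population of judges).** $J\to\infty$ and $\theta_j=\theta_0+\delta\xi_j$, where $0<\delta\le2$. The $\xi_j$ are independent draws from a law $G$ that has mean zero and is supported in the unit ball. Every cell probability of every type is at least a constant $\kappa>0$.

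The quantities $m,\theta_0,\delta$, and $G$ may vary along the sequence. We call $G$ the *shape* of the population and put
$$
\lambda=m\delta^2 .
$$
For a fixed shape under which propensity scores vary, the concentration parameter is of order $J\lambda$.

Fix $\alpha\in(0,1)$. A sequence of tests is *valid* if its largest rejection probability over chains $\theta_1,\dots,\theta_J$ has upper limit at most $\alpha$. A sequence of populations is *detectable* if some valid test is consistent against it, that is, has power tending to one. It is *undetectable* if the power of every valid test has upper limit at most $\alpha$.

The intuition for our first result is as follows. Products of $k$ cases of the same judge reveal the moment tensor $M_k(G)=\int\xi^{\otimes k}dG$. This requires $m\ge k$, and the signal exceeds the noise when $J\lambda^k\to\infty$. A violation should therefore be visible when no chain law has the moments that can be learned. Write $M_{2:r}=(M_2,\dots,M_r)$ and define
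$$
\mathcal M_r=\{M_{2:r}(H):H\text{ is a finitely supported chain law on }\mathbb R^N\text{ with mean zero}\}.
$$
For $r=1$ the list of moments is empty, and membership is automatic. A chain law with mean zero is supported in $V$. Its $k$th moment therefore lies in $\mathrm{Sym}^k(V)$, the space of symmetric tensors of order $k$ over $V$.

**Theorem 1 (Testable implications in each regime).** *Let Assumption 2.2 hold with a fixed shape $G$, and let $r\ge1$.*

*(i) Suppose $m\ge r$ and $J\lambda^r\to\infty$. If $M_{2:r}(G)\notin\overline{\mathcal M}_r$, the sequence is detectable.*

*(ii) Suppose $\delta\to0$, and either $m\le r$ or $J\lambda^{r+1}\to0$. If $M_{2:r}(G)\in\mathcal M_r$, the sequence is undetectable.*

By Carathéodory's theorem, a bounded number of atoms suffices in the definition of $\mathcal M_r$, so this set is semialgebraic. The remaining set $\overline{\mathcal M}_r\setminus\mathcal M_r$ therefore has lower dimension than $\mathcal M_r$ (Bochnak, Coste, and Roy, 1998, Section 2.8). Theorem 4 below covers these boundary populations too.

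### 2.1 Many weak judges

Let $\Sigma=M_2(G)$, so that $\delta^2\Sigma$ is the between-judge covariance matrix of types. A matrix is *completely positive* if it is a finite sum of terms $vv^\top$ with $v\ge0$. Define
$$
\mathcal C=\Big\{\sum_i v_iv_i^\top:v_i\in K\Big\}.
$$
This is the closed convex cone of completely positive matrices whose columns lie in $V$. The condition on the columns is covariate balance, and it holds automatically without covariates.

If $\xi$ and $\xi'$ are independent draws from a chain law, then $\xi-\xi'$ or its negative lies in $K$. Hence
$$
\Sigma=\tfrac12\mathbb E\big[(\xi-\xi')(\xi-\xi')^\top\big]\in\mathcal C. \tag{2.1}
$$
This calculation treats each pair of judges separately, so it appears to discard the requirement that all judges share one ordering. The next theorem shows that nothing testable is lost.

**Theorem 2 (Complete positivity is sharp).** *We have $\overline{\mathcal M}_2=\mathcal C$ and $\operatorname{int}\mathcal C\times\mathrm{Sym}^3(V)\subset\mathcal M_3$, where the interior is taken in $\mathrm{Sym}^2(V)$. Consequently, under Assumption 2.2 with a fixed shape:*

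*(i) If $\Sigma\notin\mathcal C$, $m\ge2$, and $J\lambda^2\to\infty$, the sequence is detectable.*

*(ii) If $\Sigma\in\operatorname{int}\mathcal C$, $\delta\to0$, and either $m\le3$ or $J\lambda^4\to0$, the sequence is undetectable.*

Complete positivity is thus the sharp implication throughout the range $J^{1/2}\ll\mu^2\ll J^{3/4}$. The lower end is the threshold for consistent estimation found by Mikusheva and Sun (2022). The proof builds a chain in which each term $v_iv_i^\top$ is supplied by a successively rarer group of judges. It extends the familiar observation that comonotone variables can be almost uncorrelated (Embrechts, McNeil, and Straumann, 2002).

**Example 1.** Suppose there are two kinds of offense and no outcome, so that $K$ can be identified with $\mathbb R^2_+$. A judge's two detention rates deviate from one half in proportion to $\delta U_1$ and $\delta(U_2+\epsilon U_1)$, where $U_1,U_2$ are independent and uniform on $[-1,1]$. For small $\epsilon>0$, nearly half of all pairs of judges violate monotonicity. Yet $\Sigma\in\operatorname{int}\mathcal C$, so no valid test has power when $\mu^2\ll J^{3/4}$. For $\epsilon<0$, the violation is detectable once $m\ge2$ and $\mu^2\gg J^{1/2}$.

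**Proposition 1.** *Suppose there are no covariates.*

*(a) For a binary outcome, $\Sigma\in\mathcal C$ if and only if the six covariances between distinct cells are nonnegative.*

*(b) For an outcome with three values, there is a population for which all entries of $\Sigma$ are positive and $\Sigma\notin\mathcal C$.*

*(c) Deciding membership in $\mathcal C$ is NP-hard when the number of outcome values is part of the input.*

### 2.2 Larger caseloads and stronger judges

Higher moments allow us to reweight the pairs of judges in (2.1). For cells $a,b$ and polynomials $f_1,f_2$ of degree at most $k-1$, every compactly supported chain law satisfies
$$
\mathbb E\big[f_1(\xi)^2f_2(\xi')^2\,\{\xi(a)-\xi'(a)\}\{\xi(b)-\xi'(b)\}\big]\ge0. \tag{2.2}
$$
For laws with mean zero, the left side is a polynomial in $M_{2:2k}$. The inequality therefore holds on all of $\overline{\mathcal M}_{2k}$.

**Theorem 3 (The steps occur at even orders).**

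*(i) For $k\ge1$, $\overline{\mathcal M}_{2k+1}=\overline{\mathcal M}_{2k}\times\mathrm{Sym}^{2k+1}(V)$.*

*(ii) If the shape $G$ is not a chain law, then $M_{2:2k}(G)\notin\overline{\mathcal M}_{2k}$ for some $k$. If $G$ has $R$ atoms whose affine hull has dimension $s$, one can take $k=R-s+1$.*

*(iii) Let $2\le s\le\dim V$, $R>s$, and $k=R-s+1$. Some $G$ as in (ii) has $M_{2:(2k-1)}(G)\in\mathcal M_{2k-1}$.*

Odd moments thus add no restriction, apart from boundary cases, while every even moment does. Taking $R=s+1$ shows that four cases per judge and $\mu^2\gg J^{3/4}$ suffice to expose every violation by affinely independent types. By part (iii), neither the caseload nor the exponent can be lowered.

### 2.3 Connection to existing tests

The finite sample test of CHMW splits its level among all pairs of judges. Once $2J(J-1)>\alpha4^m$, its critical value equals one and it never rejects. By Theorem 2, in contrast, two cases per judge suffice for consistency against every fixed population with $\Sigma\notin\mathcal C$.

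The check of Goldsmith-Pinkham, Hull, and Kolesár (2025) targets the weaker hypothesis of average monotonicity. Applied to cell indicators, it asks that the row sums of $\Sigma$ be nonnegative. The reverse-sample check of Bhuller et al. (2020) asks that certain sums of off-diagonal entries be nonnegative. Both conditions follow from entrywise nonnegativity. By Proposition 1(b), they miss violations that can be detected with the same data.

## 3 Testing Procedures

### 3.1 A test that is consistent whenever any test is

Let $W_{ji}$ denote case $i$ of judge $j$. Let $\hat\theta_j$ be that judge's sample mean and $\hat\theta$ the overall mean. For a center $c$, a law $\Pi$ on $\Theta$, and $k\le m$, define $M_k(\Pi;c)=\int(\theta-c)^{\otimes k}d\Pi$ and
$$
\widehat M_k(c)=\frac1J\sum_{j=1}^J\frac{(m-k)!}{m!}\sum_{i_1,\dots,i_k\text{ distinct}}(W_{ji_1}-c)\otimes\dots\otimes(W_{ji_k}-c).
$$

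**Algorithm 3.1.** Choose integers $L_n\to\infty$, at any rate, and put $\alpha_k=\alpha2^{-k-2}$.

1. For $1\le k\le\min(m,L_n)$, compute
$$
\hat\sigma_k=\Big(\frac1J\sum_j\|\hat\theta_j-\hat\theta\|^{2k}\Big)^{1/(2k)}+5\alpha_k^{-1/(2k)}\sqrt{\frac km},\qquad \tau_k=\frac{k^{3/2}\hat\sigma_k^{\,k-1}}{\sqrt{n\alpha_k}}.
$$
2. Check whether some chain law $\Pi$ on $\Theta$, with mean $c$, satisfies $\|\widehat M_k(c)-M_k(\Pi;c)\|\le\tau_k$ for all these $k$.
3. Check whether every difference $\hat\theta_i-\hat\theta_j$ is within $2\sqrt{J/(\alpha m)}$ of $K\cup(-K)$.
4. Set $\phi=0$ if both checks succeed. Otherwise set $\phi=1$ and reject.

By Carathéodory's theorem, Step 2 is a polynomial feasibility problem whose size depends only on $N$ and $\min(m,L_n)$. Step 3 is needed only when there are few judges.

**Theorem 4 (Validity and optimal consistency).**

*(i) For all $J$ and $m$, Assumption 2.1 implies $\mathbb P(\phi=1)\le\alpha$.*

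*(ii) Let Assumption 2.2 hold, together with any one of the following: the shape is fixed; $m$ is bounded; or $\lambda\le J^{-\gamma}$ for some $\gamma>0$. If any valid test is consistent, then $\phi$ is consistent.*

*(iii) The conclusion of (ii) also holds when $J$ is bounded and the types are any nonrandom sequence with cell probabilities at least $\kappa$.*

For a fixed shape, part (ii) puts no condition on the rates of $m$ and $\delta$. The competing test may depend on the entire alternative.

The main difficulty is that the chain law accepted in Step 2 may match the low moments by using a few extreme judges, whose absence another test could notice. We show that a sufficiently high even moment makes such judges dispensable. Deleting them leaves a chain law that no test can separate from the truth with certainty.

### 3.2 A simple test for binary outcomes

For a binary outcome without covariates, the implication in Theorem 2 can be tested without optimization.

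**Algorithm 3.2.** Let $m\ge2$ and $h=\lfloor m/2\rfloor$. Before seeing the data, form $\lfloor J/2\rfloor$ disjoint pairs of judges, indexed by $l$.

1. For each cell $a$, let $A_l(a)$ be the difference between the two judges' totals of $W(a)$ over their first $h$ cases. Define $B_l(a)$ likewise from their next $h$ cases.
2. For each of the six pairs of cells $a<b$, put $S_l=A_l(a)B_l(b)$ and $T_{ab}=\sum_lS_l/(\sum_lS_l^2)^{1/2}$, with $0/0=0$.
3. Reject if $\min T_{ab}\le-\sqrt{2\log(6/\alpha)}$. For $\alpha=0.05$ this value is about $-3.1$.

**Proposition 2.** *This test has level $\alpha$ in every sample. Under Assumption 2.2 with a fixed shape, it is consistent if $\Sigma\notin\mathcal C$ and $J\lambda^2\to\infty$.*

The level requires comparability only within each pair. Different pairs may therefore come from different courts or periods.

## 4 Continuous Outcomes

Now let $Y$ be real-valued and omit covariates. A type is a distribution $Q$ of $(Y,D)$. Two types are comparable if one dominates the other as a measure on $\{D=1\}$ and is dominated by it on $\{D=0\}$. Lemma 2.1 holds with the same proof.

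Let *grouping* $l$ divide the line at the multiples of $2^{-l}$ in $[-l,l]$. The test $\phi^*$ rejects if, for some $l\le L_n$, Algorithm 3.1 rejects at level $\alpha2^{-l}$ on the grouped data.

For power, let $J\to\infty$ and $dQ_j=(1+\delta\zeta_j)\,dQ_0$ with $0<\delta\le1/2$. Here $Q_0$ is fixed and gives positive mass to every cell of every grouping. The $\zeta_j$ are independent copies of a fixed, jointly measurable random function $\zeta$ with $|\zeta|\le1$, $\int\zeta\,dQ_0=0$, and $\mathbb E\zeta=0$.

**Theorem 5.** *The test $\phi^*$ has level $\alpha$ in every sample, and it has the following properties.*

*(i) Let $m$ and $\delta$ be fixed. Either $\phi^*$ is consistent, or the data have exactly the distribution generated by some population in which two independent types are almost surely comparable.*

*(ii) If $\Sigma$ fails to be completely positive for some grouping, then $\phi^*$ is consistent when $m\ge2$ and $J\lambda^2\to\infty$. Otherwise, every sequence with $J\lambda^2$ bounded is undetectable, however large the bound.*

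*(iii) Let $m\to\infty$ and $J\lambda^k\to\infty$ for all $k$. Then $\phi^*$ is consistent unless two independent types are almost surely comparable.*

## 5 Conclusion

What the data can refute in a judge leniency design depends on the caseload and on the strength of the first stage. We have characterized this dependence and given one test that attains the limit. With many weak judges, the design can be refuted only through a covariance matrix, apart from boundary cases, and widespread failures of monotonicity can escape every valid test.

Our power results assume equal caseloads and a single pool of cases. Optimality refers to consistency, and the constants in Algorithm 3.1 are conservative. Theorem 4 makes no claim for varying shapes when $J$ and $m$ both diverge and the instruments are not polynomially weak.

## Appendix A: Proofs of the Main Results

The proofs use Lemmas B.1–B.3, which do not depend on the theorems. The letter $C$ denotes constants that do not change along the sequence. Let $K^\circ$ be the set of vectors in $V$ with all entries positive. It contains the all-ones vector $\mathbf 1$, is open in $V$, and is dense in $K$.

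### A.1 Proof of Lemma 2.1

If $D_i\le D_j$, then $(\theta_j-\theta_i)(x,y,d)=\mathbb P(X=x,Y_d=y,D_i<D_j)$. This vector is in $K$.

Conversely, order a chain so that $\theta_{j+1}-\theta_j\in K$. Among cases that are always treated, give $(X,Y_1)$ the masses $\theta_1(\cdot,\cdot,1)$. Among those never treated, give $(X,Y_0)$ the masses $-\theta_J(\cdot,\cdot,0)$. The other potential outcome is arbitrary in these two groups.

Among cases treated by exactly the judges $j+1,\dots,J$, give $(X,Y_d)$ the masses $(\theta_{j+1}-\theta_j)(\cdot,\cdot,d)$ for $d=0,1$. These two measures have the same $X$-marginal, so we can take $Y_0$ and $Y_1$ independent given $X$. The sums telescope, which gives total mass one and reproduces every $\theta_j$. ∎

### A.2 Proof of Theorem 1

(i) The test $\phi$ is valid by Theorem 4(i). Suppose it is not consistent. Take the chain laws of Lemma B.2 with $L=r$, and apply the map $\theta\mapsto(\theta-\theta_0)/\delta$. For $k\le r$, their moments then differ from $M_k(G)$ by at most
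$$
CJ^{-1/2}(1+\lambda^{-1/2})^k\to0 .
$$
Their means tend to zero, so centering them preserves this convergence. By Carathéodory's theorem, each has the same first $r$ moments as a law on finitely many points of its compact support. Hence $M_{2:r}(G)\in\overline{\mathcal M}_r$, a contradiction.

(ii) Let $H$ be a finitely supported chain law with the same first $r$ moments as $G$, supported in a ball of radius $B$. For small $\delta$, the map $\xi\mapsto\theta_0+\delta\xi$ sends $H$ to a chain law on $\Theta$. Under either hypothesis $\lambda\to0$, and Lemma B.3 gives
$$
J\chi^2\le e^{\lambda/\kappa^3}J\sum_{k=r+1}^m\frac{(\lambda/\kappa)^k(1+B^k)^2}{k!}.
$$
This is zero if $m\le r$, and is $O(J\lambda^{r+1})$ otherwise. So $J\chi^2\to0$, and the sequence is undetectable. ∎

### A.3 Proof of Theorem 2

By (2.1), $\mathcal M_2\subset\mathcal C$. For every $q$, the tensors $w^{\otimes q}$ with $w\in K^\circ$ span $\mathrm{Sym}^q(V)$, because a polynomial that vanishes on an open set is zero. In particular, $\mathcal C$ is the closure of its interior.

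**Step 1: matching the covariance.** Let $\Sigma\in\operatorname{int}\mathcal C$. Then $\Sigma$ is positive definite on $V$. The finite sums $\sum v_iv_i^\top$ with $v_i\in K^\circ$ form a dense convex subset of $\mathcal C$, and such a subset contains the interior. So $\Sigma=\sum_{i=1}^pv_iv_i^\top$ with $v_i\in K^\circ$.

Let $U$ be uniform on $[0,1]$ and $\epsilon\in(0,1)$. Let $I_i$ be the indicator of $\{U\le\epsilon^i\}$, standardized to mean zero and variance one. For $i<l$,
$$
\mathbb E[I_iI_l]=\Big(\epsilon^{l-i}\,\frac{1-\epsilon^i}{1-\epsilon^l}\Big)^{1/2}\le\sqrt\epsilon .
$$
The covariance $\Sigma_\epsilon$ of $\sum_iI_iv_i$ therefore tends to $\Sigma$ as $\epsilon\to0$. The linear map $A_\epsilon=\Sigma^{1/2}\Sigma_\epsilon^{-1/2}$ of $V$ tends to the identity. Fix $\epsilon$ so small that all $A_\epsilon v_i\in K^\circ$, and put
$$
\xi=\sum_iI_iA_\epsilon v_i .
$$
This vector has mean zero and covariance $\Sigma$. All the $I_i$ decrease in $U$, so any two distinct values of $\xi$ differ by an element of $\pm K^\circ$. Thus $\Sigma\in\mathcal M_2$, and $\overline{\mathcal M}_2=\mathcal C$.

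**Step 2: changing an odd moment.** Let $q\ge3$ be odd. Choose finitely many $w_i\in K^\circ$ whose $q$th powers span $\mathrm{Sym}^q(V)$, and rescale them successively so that $w_{i+1}-w_i\in K^\circ$. Write $[z]$ for the point mass at $z$. For a finitely supported chain law $H$ on $V$ and positive weights $\beta=(\beta_i^\pm)$, define
$$
H_{\beta,\eta}=\Big(1-\eta^q\sum_i(\beta_i^++\beta_i^-)\Big)H+\eta^q\sum_i\Big(\beta_i^+[w_i/\eta]+\beta_i^-[-w_i/\eta]\Big). \tag{A.1}
$$
This is a chain law for small $\eta>0$, uniformly over bounded $\beta$ and over laws $H$ supported in a fixed ball. Its moments up to order $q$ are polynomials in $\eta$. At $\eta=0$, these polynomials equal $M_k(H)$ for $k<q$, while the $q$th equals
$$
M_q(H)+\sum_i(\beta_i^+-\beta_i^-)w_i^{\otimes q}.
$$
A suitable $\beta$ makes this any prescribed element of $\mathrm{Sym}^q(V)$.

**Step 3: exact matching at order three.** Let $T\in\mathrm{Sym}^3(V)$. Apply (A.1) with $q=3$ to the law of $u+A\xi$, where $u\in V$ and $A$ is a linear map of $V$. The first three moments define a polynomial map $F(u,A,\beta,\eta)$ into $V\times\mathrm{Sym}^2(V)\times\mathrm{Sym}^3(V)$. Choose $\beta^0>0$ with $F(0,I,\beta^0,0)=(0,\Sigma,T)$.

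At this point, the derivative of the first two components in $(u,A)$ is
$$
(\dot u,\dot A)\mapsto(\dot u,\ \dot A\Sigma+\Sigma\dot A^\top).
$$
It is onto because $\Sigma$ is nonsingular on $V$. The derivative in $\beta$ is zero on the first two components and is onto the third. So the derivative in $(u,A,\beta)$ is onto.

By the implicit function theorem, $F=(0,\Sigma,T)$ has solutions for all small $\eta>0$ with $(u,A,\beta)\to(0,I,\beta^0)$. For $A$ near $I$, distinct values of $u+A\xi$ still differ by elements of $\pm K^\circ$. The resulting law is therefore a chain law, and $(\Sigma,T)\in\mathcal M_3$.

Part (i) now follows from Theorem 1 with $r=2$. In part (ii), $G$ is supported in $V$ because the columns of $\Sigma$ lie there. Hence $M_3(G)\in\mathrm{Sym}^3(V)$, and Theorem 1 applies with $r=3$. ∎

### A.4 Proof of Proposition 1

(a) There are four cells. A positive semidefinite matrix of order at most four is completely positive if and only if its entries are nonnegative (Maxfield and Minc, 1962).

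(b) Number the six cells so that treated and untreated cells alternate, and let
$$
\Sigma_0(i,l)=1+\cos\{\pi(i-l)/3\}.
$$
This matrix is positive semidefinite. Its range consists of the vectors $v(i)=c_0+c_1\cos(\pi i/3)+c_2\sin(\pi i/3)$, all of which lie in $V$.

Suppose $\Sigma_0$ is a sum of terms $vv^\top$ with $v\ge0$. Each $v$ lies in the range of $\Sigma_0$. Since $\Sigma_0(i,i+3)=0$, we have $v(i)v(i+3)=0$ for $i=1,2,3$, so $v$ has at least three zeros. A nonzero trigonometric polynomial of degree one has at most two. Hence every $v$ is zero, a contradiction.

Because $\mathcal C$ is closed, $\Sigma_0+\epsilon\mathbf 1\mathbf 1^\top\notin\mathcal C$ for small $\epsilon>0$. This matrix has positive entries, and a positive multiple of it is the covariance of an admissible shape.

(c) Given a symmetric matrix $A$ of order $p$, take $p$ outcome values and list the treated cells first. The matrix $\begin{pmatrix}A&A\\A&A\end{pmatrix}$ has columns in $V$, and it is completely positive exactly when $A$ is. Deciding the latter is NP-hard (Dickinson and Gijben, 2014). ∎

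### A.5 Proof of Theorem 3

(i) The inclusion from left to right is immediate. For the reverse, apply (A.1) with $q=2k+1$, center the resulting law, and let $\eta\to0$. This shows $\mathcal M_{2k}\times\mathrm{Sym}^{2k+1}(V)\subset\overline{\mathcal M}_{2k+1}$. Now take closures.

(ii) If $G$ is not supported in $V$, then $M_2(G)\notin\mathrm{Sym}^2(V)$ and every $k$ works. Otherwise there are support points $z,z'$ and cells $a,b$ with
$$
\{z(a)-z'(a)\}\{z(b)-z'(b)\}<0 .
$$
The left side of (2.2) is negative for continuous bump functions $f_1,f_2$ concentrated near $z,z'$. By the Weierstrass theorem, it is negative for some polynomials.

Suppose $G$ has $R$ atoms of affine dimension $s$. Extend $z$ to $s+1$ affinely independent atoms. One affine function vanishes at the $s$ added atoms and not at $z$. For each of the other $R-s-1$ atoms, choose an affine function that vanishes there and not at $z$. The product $f_1$ has degree $R-s=k-1$, and among the atoms it is nonzero only at $z$. Construct $f_2$ in the same way for $z'$. Then (2.2) fails.

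(iii) Here $k\ge2$. The $k$-point and $(k+1)$-point Gaussian quadrature rules for the standard normal law are probability measures with the same moments up to order $2k-1$. They have no common node, because zeros of consecutive orthogonal polynomials interlace. Let $\nu$ and $\nu'$ be their images under $t\mapsto t\mathbf 1$, and let $t_1$ be a node of the first rule.

Choose linearly independent $u_1,\dots,u_{s-1}\in V$ orthogonal to $\mathbf 1$. Put
$$
z_i=t_1\mathbf 1+\epsilon\{u_i+(i-1)B\mathbf 1\},
$$
with $B$ so large that the $z_i$ form a chain. Let $\omega$ be uniform on these points.

The law $(\nu+\omega)/2$ has $k+s-1=R$ atoms and affine dimension $s$. It is not a chain law, because $z_1-t_1\mathbf 1=\epsilon u_1$ has entries of both signs. For small $\epsilon$, each $z_i$ is comparable with every atom of $\nu'$, so $(\nu'+\omega)/2$ is a chain law. The two laws have the same moments up to order $2k-1$. Center and rescale both. ∎

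### A.6 Proof of Theorem 4

(i) Fix a chain of types, with empirical law $\Pi$ and mean $\bar\theta$. Since $\mathbb E\|\hat\theta_j-\theta_j\|^2\le1/m$, we have $\sum_j\|\hat\theta_j-\theta_j\|^2\le2J/(\alpha m)$ with probability at least $1-\alpha/2$. On this event Step 3 succeeds.

For Step 2, define
$$
\sigma_k=\Big(\frac1J\sum_j\big(\|\theta_j-\bar\theta\|+\sqrt{k/m}\big)^{2k}\Big)^{1/(2k)},\qquad e_k=\Big(\frac1J\sum_j\|\hat\theta_j-\theta_j\|^{2k}\Big)^{1/(2k)}.
$$
By Lemma B.1(a) and Markov's inequality, $e_k\le2\alpha_k^{-1/(2k)}\sqrt{k/m}$ except with probability $\alpha_k$. Since $\|\hat\theta-\bar\theta\|\le e_k$, Minkowski's inequality then gives $\sigma_k\le\hat\sigma_k$.

By Lemma B.1(b) and the inequalities of Jensen and Chebyshev,
$$
\|\widehat M_k(\bar\theta)-M_k(\Pi;\bar\theta)\|\le k^{3/2}\sigma_k^{k-1}/\sqrt{n\alpha_k}
$$
except with probability $\alpha_k$. Thus $\Pi$ passes Step 2 except with probability $\sum_k2\alpha_k\le\alpha/2$.

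(ii) Suppose $\phi$ is not consistent, and take a subsequence along which $\mathbb P(\phi=0)$ is bounded away from zero. Along a further subsequence, one of three cases holds. We show that no valid test is consistent in any of them.

*Case 1: $m$ is constant.* Then $\lambda$ is bounded. Lemma B.2 with $L=m$ and Lemma B.3 give chain laws with $J\chi^2\le C$, which rules out consistency.

*Case 2: $m\to\infty$ and $J\lambda^L\le C$ for some $L$.* Then $\lambda\to0$, so we may take $L$ even. Let $H$ be the law of $t=\sqrt m(\theta-\theta_0)$ under the chain law of Lemma B.2. That lemma gives
$$
\|M_k(H)-\lambda^{k/2}M_k(G)\|\le CJ^{-1/2},\qquad k\le L.
$$
Since $L$ is even, $\|t\|^L$ is a fixed linear function of $t^{\otimes L}$. Therefore
$$
\int\|t\|^LdH\le C(\lambda^{L/2}+J^{-1/2})\le CJ^{-1/2}. \tag{A.2}
$$

Let $H'$ be $H$ conditioned on $\{\|t\|\le1\}$. It is still a chain law. By (A.2), the deleted mass and its contributions to the moments of order at most $L$ are $O(J^{-1/2})$. For $k>L$, we have $\|M_k(H')\|\le\int\|t\|^LdH'$ and $\|\lambda^{k/2}M_k(G)\|\le\lambda^{L/2}$. Both are $O(J^{-1/2})$ uniformly in $k$. Hence, with one constant,
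$$
\|M_k(H')-\lambda^{k/2}M_k(G)\|\le CJ^{-1/2}\qquad\text{for all }k\ge1 .
$$
Map $H'$ back to $\Theta$. Lemma B.3 gives $J\chi^2\le C\sum_k\kappa^{-k}/k!$, which is bounded. Again no valid test is consistent.

*Case 3: $m\to\infty$ and $J\lambda^L\to\infty$ for all $L$.* Under the hypotheses, this case arises only with a fixed shape. The proof of Theorem 1(i) gives $M_{2:r}(G)\in\overline{\mathcal M}_r$ for all $r$. By Theorem 3(ii), $G$ is a chain law. The types then form a chain almost surely, and no valid test is consistent.

(iii) Suppose $\mathbb P(\phi=0)$ is bounded away from zero along a subsequence. Since $\hat\theta_j-\theta_j=O_p(m^{-1/2})$, Step 3 yields signs $\epsilon_{ij}$ such that each $\epsilon_{ij}(\theta_i-\theta_j)$ is within $Cm^{-1/2}$ of $K$. Consider the polyhedron
$$
\{(t_1,\dots,t_J)\in\Theta^J:\epsilon_{ij}(t_i-t_j)\in K\text{ for all }i<j\}.
$$
It is nonempty and consists of chains, and only finitely many such polyhedra occur. The distance to a nonempty polyhedron is at most a constant times the largest violation of its constraints (Hoffman, 1952). So some chain satisfies $m\sum_j\|t_j-\theta_j\|^2\le C$.

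Under the truth, the likelihood ratio of this chain has second moment at most
$$
\prod_j(1+\|t_j-\theta_j\|^2/\kappa)^m\le e^{C/\kappa}.
$$
The last step in the proof of Lemma B.3 rules out consistency. ∎

### A.7 Proof of Proposition 2

Let $Z$ and $Z'$ be independent binomial variables with $h$ trials and probabilities $p\ge p'$. For $s>0$, we have $\mathbb P(Z=i+s,Z'=i)\ge\mathbb P(Z=i,Z'=i+s)$, because $p(1-p')\ge p'(1-p)$. Thus $Z-Z'$ has nonnegative mean given its absolute value.

For two comparable judges, it follows that $A_l(a)$ and $B_l(b)$ have conditional means of the same weak sign, given their absolute values. The two variables are independent. Given all the absolute values, the $S_l$ are therefore independent, equal to $\pm|S_l|$, and have nonnegative means. Hoeffding's inequality gives $\mathbb P(T_{ab}\le-t)\le e^{-t^2/2}$, and a union bound gives the level.

For consistency, Proposition 1(a) provides cells with $\Sigma(a,b)<0$. The $S_l$ are independent and identically distributed, with
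$$
\mathbb ES_l=2h^2\delta^2\Sigma(a,b),\qquad \mathbb ES_l^2\le h^2(1+4\lambda)^2.
$$
Both the centered numerator and the denominator of $T_{ab}$ are $O_p(\sqrt J\,h(1+\lambda))$. Divided by this scale, the mean of the numerator is of order $-\sqrt J\lambda/(1+\lambda)\to-\infty$. ∎

### A.8 Proof of Theorem 5

The level follows from a union bound. Each grouping satisfies Assumption 2.2 with a fixed shape.

We first note that two types comparable on every grouping are comparable. One direction of comparison holds for infinitely many groupings, and hence for all, since the groupings are nested. It extends to Borel sets by the monotone class theorem.

(i) Let $\mathcal S_l$ be the set of chain laws for grouping $l$ whose first $m$ moments equal those of the true grouped types. It is weakly compact. Indeed, $\Pi$ is a chain law exactly when $\Pi\otimes\Pi$ is concentrated on the closed set of comparable pairs. If $\phi^*$ is not consistent, then none of its components is. Lemma B.2 and compactness then show that every $\mathcal S_l$ is nonempty.

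Merging cells maps $\mathcal S_{l+1}$ continuously into $\mathcal S_l$. An inverse limit of nonempty compact metric spaces is nonempty, so we can choose compatible laws, one from each $\mathcal S_l$. Kolmogorov's extension theorem then yields a random probability measure $Q'$ on the compact space of nested sequences of cells.

The set $\mathbb R\times\{0,1\}$ embeds in this space as a Borel subset, and $\mathbb EQ'=Q_0$. Hence $Q'$ is almost surely concentrated on that subset. Two independent copies of $Q'$ are almost surely comparable on every grouping, and so are comparable. Finally, $\mathbb E[Q'^{\otimes m}]$ and $\mathbb E[Q_j^{\otimes m}]$ agree on all products of cells, so they are equal.

(ii) The first claim follows from (2.1) and the proof of Theorem 1(i). For the second, let $\zeta^l$ be the $Q_0$-average of $\zeta$ over each cell of grouping $l$. Martingale and dominated convergence give $\mathbb E[\zeta^l\otimes\zeta^l]\to\mathbb E[\zeta\otimes\zeta]$ in $L^2(Q_0^{\otimes2})$.

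Fix $\epsilon>0$. Since $\overline{\mathcal M}_2=\mathcal C$, there is a finitely supported random step function $\zeta'$ with mean zero such that
$$
\|\mathbb E[\zeta'\otimes\zeta']-\mathbb E[\zeta\otimes\zeta]\|\le\epsilon,
$$
and such that the types $(1+\delta\zeta')Q_0$ form a chain for small $\delta$. Here $\lambda\to0$, so $\delta\to0$. The proof of Lemma B.3 applies, with the lower bound $e^{-2\lambda}$ on the true likelihood ratio. It gives
$$
J\chi^2\le e^{2\lambda}\{J\lambda^2\epsilon^2/2+O(J\lambda^3)\}.
$$
Thus $\limsup J\chi^2\le C\epsilon^2$, with $C$ independent of $\epsilon$. Let $\epsilon\to0$.

(iii) If two independent types are incomparable with positive probability, the shape for some grouping is not a chain law. Apply Theorem 3(ii) and the proof of Theorem 1(i) to that grouping. ∎

## Appendix B: Lemmas and Intermediate Results

**Lemma B.1.** *Condition on the types, and let $\Pi$ be their empirical law. For $k\le m$ and nonrandom $c$:*

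*(a) $(\mathbb E\|\hat\theta_j-\theta_j\|^{2k})^{1/(2k)}\le2\sqrt{k/m}$.*

*(b) $\displaystyle\mathbb E\|\widehat M_k(c)-M_k(\Pi;c)\|^2\le\frac{k^3}{nJ}\sum_j\big(\|\theta_j-c\|+\sqrt{k/m}\big)^{2k-2}$.*

*Proof.* (a) Symmetrize and use the Kahane–Khintchine inequality for random signs $\epsilon_i$,
$$
\Big(\mathbb E\Big\|\sum_i\epsilon_iv_i\Big\|^p\Big)^{1/p}\le\sqrt{p-1}\,\Big(\sum_i\|v_i\|^2\Big)^{1/2},\qquad p\ge2.
$$
Two values of $W$ differ by at most $\sqrt2$ in norm, which gives the bound $\sqrt{2(2k-1)/m}$.

(b) Fix a judge and put $Z_i=W_{ji}-\theta_j$, so that $\mathbb E\|Z_i\|^2\le1$. Let $U_l$ be the average of $Z_{i_1}\otimes\dots\otimes Z_{i_l}$ over distinct indices. The inner product of two such terms has mean zero unless their index sets coincide, and then its mean is at most one. Hence
$$
\mathbb E\|U_l\|^2\le\binom ml^{-1}\le(k/m)^l,\qquad l\le k .
$$
Write $W_{ji}-c=Z_i+(\theta_j-c)$ and expand. With $x=\|\theta_j-c\|$ and $y=\sqrt{k/m}$, the error in this judge's term has root mean square at most
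$$
\sum_{l=1}^k\binom kl x^{k-l}y^l\le ky(x+y)^{k-1}.
$$
The errors are centered and independent across judges, and (b) follows. ∎

**Lemma B.2.** *Let Assumption 2.2 hold and put $\rho=\delta+m^{-1/2}$. Suppose $\mathbb P(\phi=0)\ge\eta>0$ along a subsequence. For each fixed $L$, there are eventually along this subsequence nonrandom chain laws $\Pi'$ on $\Theta$ with*
$$
\|M_k(\Pi';\theta_0)-\delta^kM_k(G)\|\le CJ^{-1/2}\rho^k,\qquad k\le\min(m,L).
$$

*Proof.* By Lemma B.1(a), $\hat\sigma_k=O_p(\rho)$, so $\tau_k=O_p(J^{-1/2}\rho^k)$. Sampling the types adds at most $\delta^{2k}/J$ to the mean squared error in Lemma B.1(b). Hence
$$
\widehat M_k(\theta_0)-\delta^kM_k(G)=O_p(J^{-1/2}\rho^k).
$$
Choose constants so that these bounds hold for all $k\le\min(m,L)$ with probability above $1-\eta$. Some realization of the data then satisfies them and has $\phi=0$. Take $n$ so large that $L_n\ge L$. Let $\Pi'$ be a chain law accepted at that realization, and let $c$ be its mean.

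Put $\Delta_k(\cdot)=\widehat M_k(\cdot)-M_k(\Pi';\cdot)$. Then $\|\Delta_k(c)\|\le CJ^{-1/2}\rho^k$. Also $c-\theta_0=\widehat M_1(\theta_0)-\Delta_1(c)$ has norm at most $C\rho$.

Under a change of center, $\widehat M_k$ and $M_k(\Pi';\cdot)$ obey the same binomial expansion, and their terms of order zero cancel. Therefore
$$
\|\Delta_k(\theta_0)\|\le\sum_{l=1}^k\binom kl\|\Delta_l(c)\|\,\|c-\theta_0\|^{k-l}\le CJ^{-1/2}\rho^k .
$$
The triangle inequality completes the proof. ∎

**Lemma B.3.** *Let $P$ be the law of one judge's $m$ cases under Assumption 2.2. Let $P'$ be their law when the type is drawn from a chain law $\Pi'$ on $\Theta$. Then*
$$
\chi^2:=\int\Big(\frac{dP'}{dP}-1\Big)^2dP\le e^{\lambda/\kappa^3}\sum_{k=1}^m\frac{(m/\kappa)^k}{k!}\,\|M_k(\Pi';\theta_0)-\delta^kM_k(G)\|^2 .
$$
*If $J\chi^2$ is bounded, no valid test is consistent. If $J\chi^2\to0$, the sequence is undetectable.*

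*Proof.* Let $Q_0$ be the distribution of a case under type $\theta_0$. Write the distribution under a random type as $(1+g)Q_0$, using $g$ for the true population and $g'$ for $\Pi'$. The density of $P$ with respect to $Q_0^{\otimes m}$ is
$$
\Lambda(a_1,\dots,a_m)=\mathbb E\prod_i\{1+g(a_i)\},
$$
and $P'$ has the analogous density $\Lambda'$. Expand the products over subsets of cases. Terms for different subsets are orthogonal, because $\int g\,dQ_0=\int g'dQ_0=0$. Thus
$$
\int(\Lambda'-\Lambda)^2dQ_0^{\otimes m}=\sum_{k=1}^m\binom mk\|\mathbb Eg'^{\otimes k}-\mathbb Eg^{\otimes k}\|^2_{L^2(Q_0^{\otimes k})}.
$$
Since $g(a)=\{\theta(a)-\theta_0(a)\}/\theta_0(a)$, the $k$th squared norm is at most $\kappa^{-k}$ times the squared difference of moments in the statement.

Next use Jensen's inequality, $\mathbb Eg=0$, and $\log(1+g)\ge g-g^2/(1+g)$. As $|g|\le\delta/\kappa$ and $1+g\ge\kappa$,
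$$
\Lambda\ge\exp\Big(\sum_i\mathbb E\log\{1+g(a_i)\}\Big)\ge e^{-\lambda/\kappa^3}.
$$
The bound on $\chi^2$ follows.

Under $P'^{\otimes J}$ the types form a chain almost surely, so a valid test $\psi$ satisfies $\mathbb E'\psi\le\alpha+o(1)$. The full likelihood ratio has second moment $(1+\chi^2)^J\le e^{J\chi^2}$. The Cauchy–Schwarz inequality gives
$$
|\mathbb E\psi-\mathbb E'\psi|^2\le e^{J\chi^2}-1,\qquad \{\mathbb E'(1-\psi)\}^2\le e^{J\chi^2}\,\mathbb E(1-\psi).
$$
The first inequality proves undetectability when $J\chi^2\to0$. The second bounds power away from one when $J\chi^2$ is bounded. ∎
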